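\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\title{\Large\bf Packing branchings under polymatroidal root constraints,\\ and the case of mixed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao and Yang characterized when $k$ arc-disjoint $x$-arborescences can be completed to spanning ones with bounds on the total root degree of each class of a partition of $[k]$. We show that the partition can be replaced by any laminar family, or any generalized polymatroid, while a second such constraint is imposed on the heads of the root arcs. The result extends to arborescences spanning prescribed convex sets. We then study packings of branchings with prescribed numbers of roots in mixed graphs, where the natural condition is known to fail. For two classes we give a characterization and a polynomial algorithm. For three classes this characterization fails, and the problem contains bipartite Exact Matching. The problem is in RP for every fixed number of classes, and it is NP-complete in general.
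\end{abstract}

{\em Keywords: Arborescences; Branchings; Mixed graphs; Generalized polymatroids; Packings}

{\em AMS subject classifications. 05B35, 05C20, 05C70, 68Q17}

\section{Introduction}

Our digraphs and mixed graphs are finite and loopless, and may have parallel arcs and edges. We write $[k]=\{1,\ldots,k\}$, $z^+=\max\{z,0\}$ and $\wt f(X)=\sum_{v\in X}f(v)$. A bar denotes complementation in the relevant ground set. A \emph{subpartition} is a possibly empty family $\X$ of disjoint nonempty sets. The number of arcs of $B$ entering $X$ is $d^-_B(X)$, and $d^-_B(\X)=\sum_{X\in\X}d^-_B(X)$. An \emph{$x$-arborescence} is an oriented tree, not necessarily spanning, all of whose vertices are reachable from its \emph{root} $x$. A \emph{branching} is a spanning subdigraph whose components are arborescences.

Let $D=(V+x,A)$ be a digraph in which no arc enters $x$, and let $F_1,\ldots,F_k$ be arc-disjoint $x$-arborescences in $D$. Arcs leaving $x$ are \emph{root arcs}, and arcs lying in no $F_i$ are \emph{free}. Let $\mu(v)$ be the number of free root arcs with head $v$, let $A_0$ be the set of all other free arcs, and put $\rho=d^-_{A_0}$. For $I\subseteq[k]$ and $X\subseteq V$, let
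\[
P_I(X)=\{i\in I: X\cap V(F_i)=\emptyset\},\qquad P(X)=P_{[k]}(X).
\]
A \emph{completion} consists of arc-disjoint spanning $x$-arborescences $F_i^*\supseteq F_i$, $i\in[k]$. Its \emph{root vectors} $a$ and $b$ count the new root arcs: $a(i)$ of them lie in $F_i^*$, and $b(v)$ of them have head $v$. The subject begins with Edmonds' theorem, which can be stated as follows.

\begin{theorem}[\cite{Ed73}]\label{edmonds}
A completion exists if and only if $\rho(X)+\wt\mu(X)\ge|P(X)|$ for every nonempty $X\subseteq V$.
\end{theorem}

Cai \cite{Cai} and Frank \cite{Fr78} bounded the number of arborescences rooted at each vertex, which is a constraint on $b$. Gao and Yang constrained $a$ instead. Let $\I=\{I_1,\ldots,I_l\}$ be a partition of $[k]$ into \emph{classes}, and let $c_\alpha\le c'_\alpha$ be integers with $c'_\alpha\ge0$ for $\alpha\in[l]$. If $I$ is a union of classes, put $c(I)=\sum_{I_\alpha\subseteq I}c_\alpha$, and define $c'(I)$ likewise. With the bounds applied to the new root arcs, their main theorem reads as follows.

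\begin{theorem}[{\cite[Theorem 1.10]{GY}}]\label{gy}
There is a completion with $c_\alpha\le\wt a(I_\alpha)\le c'_\alpha$ for all $\alpha$ if and only if, for every union $I$ of classes and every subpartition $\X$ of $V$,
\[
\sum_{X\in\X}\big(|P_I(X)|-\rho(X)\big)\le
\min\Big\{c'(I),\ \wt\mu(\cup\X)+\sum_{v\notin\cup\X}\min\{\mu(v),|P_{\ol I}(v)|\}-c(\ol I)\Big\}.
\]
\end{theorem}

B\'erczi and Frank \cite{BF1} bounded the coordinates of both $a$ and $b$ when the $F_i$ have no arcs. That result was extended to regular packings and to directed hypergraphs in \cite{HMS}, and to the addition of new arcs in \cite{HS}. The theorem of \cite{BF2} allows arbitrary $F_i$, but requires $a$ and $b$ to be prescribed exactly. A version with bounds is announced there, but we have not found it in print.

Our first main result allows arbitrary $F_i$ and polymatroidal constraints on both vectors. A pair $(f,g)$ of set functions is \emph{paramodular} if $f$ is supermodular with values in $\mathbb Z\cup\{-\infty\}$, $g$ is submodular with values in $\mathbb Z\cup\{+\infty\}$, both vanish on $\emptyset$, and $g(X)-f(Y)\ge g(X\setminus Y)-f(Y\setminus X)$ for all $X,Y$. Then $Q(f,g)=\{z: f\le\wt z\le g\}$ is a \emph{generalized polymatroid}. For $I\subseteq[k]$ and $Y\subseteq V$, define
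\begin{equation}\label{pi}
\pi(I,Y)=\max_{\X}\sum_{X\in\X}\big(|P_I(X)|-\rho(X)\big)-\sum_{v\in Y}|P_{\ol I}(v)|,
\end{equation}
where $\X$ ranges over the subpartitions of $V\setminus Y$. We regard $\pi$ as a set function on the disjoint union of $[k]$ and $V$.

\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] The function $\pi$ is supermodular. Integer vectors $a,b$ are the root vectors of a completion if and only if $b\le\mu$, $\wt a([k])=\wt b(V)$, and $\wt a(I)-\wt b(Y)\ge\pi(I,Y)$ for all $I$ and $Y$.
\item[(ii)] Let $(f_1,g_1)$ and $(f_2,g_2)$ be paramodular pairs on $[k]$ and $V$, with $g_2(\{v\})\le\mu(v)$ for $v\in V$. There is a completion with $a\in Q(f_1,g_1)$ and $b\in Q(f_2,g_2)$ if and only if, for all $I$ and $Y$,
\begin{equation}\label{cond}
\pi(I,Y)\le\min\{g_1(I)-f_2(Y),\ g_2(\ol Y)-f_1(\ol I)\}.
\end{equation}
\end{itemize}
\end{theorem}

Consistent lower and upper bounds on the members of a laminar family define a generalized polymatroid, and so does a nonempty intersection of a generalized polymatroid with a box \cite{Frbook,FT}. Thus (ii) covers laminar constraints on both $[k]$ and $V$, and the assumption on $g_2$ is no restriction. The proof uses the theorem of \cite{BF2}; the new step is the supermodularity of $\pi$. The following special case contains both Theorem~\ref{gy} and the Cai--Frank theorem, whose relationship is asked about at the end of \cite{GY}.

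\begin{corollary}\label{box}
Let $f,g:V\to\mathbb Z$ satisfy $0\le f\le g\le\mu$. There is a completion with $f\le b\le g$ and $c_\alpha\le\wt a(I_\alpha)\le c'_\alpha$ for all $\alpha$ if and only if
\[
\pi(I,Y)\le\min\{c'(I)-\wt f(Y),\ \wt g(\ol Y)-c(\ol I)\}
\]
for every union $I$ of classes and every $Y\subseteq V$.
\end{corollary}

We next turn to a mixed graph $G=(V,E,A)$ with $n=|V|$. A \emph{mixed branching} (\emph{arborescence}) is a subgraph that becomes a branching (arborescence) when its edges are suitably oriented. Suppose $|I_\alpha|\le c_\alpha\le n|I_\alpha|$ for all $\alpha$. An \emph{$(\I,c)$-packing} consists of $k$ edge- and arc-disjoint mixed branchings, indexed by $[k]$, such that those indexed by $I_\alpha$ have $c_\alpha$ roots in total. Put
\[
\varphi(t)=\sum_{\alpha=1}^l\big(t|I_\alpha|-c_\alpha\big)^+ .
\]
For digraphs, Theorem~\ref{gy} gives the following: take arcless $F_i$, $\mu\equiv k$ and only upper bounds, and then delete arcs to reach the exact totals.

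\begin{theorem}[\cite{BF1,GY}]\label{directed}
A digraph $D$ has an $(\I,c)$-packing if and only if $d_D^-(\X)\ge\varphi(|\X|)$ for every subpartition $\X$ of its vertex set.
\end{theorem}

Hence $G$ has an $(\I,c)$-packing if and only if some orientation of $G$ satisfies this condition. Splitting a class of total $c_\alpha$ into singletons with equal integer totals does not change $\varphi$. So prescribing the number of roots of each branching, with $l$ distinct values, is an instance with $l$ classes.

For subpartitions $\X_1,\ldots,\X_s$ of $V$, repetitions allowed, let $e(\X_1,\ldots,\X_s)$ be the maximum of $\sum_jd^-_D(\X_j)$ over all orientations $D$ of $G$. It is computed by orienting each edge separately so that it enters as many of the sets as possible. The natural condition $e(\X)\ge\varphi(|\X|)$ is sufficient for $l=1$, by results of Frank \cite{Fr78} and Szigeti \cite{Sz}. Hoppenot, Martin and Szigeti \cite{HMS} observed that it is not sufficient in general. We know of no earlier characterization or complexity result for $l\ge2$. Our second main result solves the case $l=2$, and in particular the case of two branchings.

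\begin{theorem}\label{two}
Let $l=2$. A mixed graph has an $(\I,c)$-packing if and only if
\begin{equation}\label{W}
e(\X_1,\ldots,\X_s)\ge\sum_{j=1}^s\varphi(|\X_j|)
\end{equation}
for every finite sequence $\X_1,\ldots,\X_s$ of subpartitions of $V$. This can be decided in polynomial time.
\end{theorem}

The same method gives the following corollary. It proves the assertion on the size of the extra branching in a conjecture of Gao \cite[Conjecture 3]{Gao}.

\begin{corollary}\label{extra}
Let $k\ge0$ be an integer and let $\varepsilon\in[0,1]$ be rational. Suppose $e(\X)\ge(k+\varepsilon)(|\X|-1)$ for every subpartition $\X$ of $V$. Then $G$ contains $k$ spanning mixed arborescences and a mixed branching, all edge- and arc-disjoint, such that the branching has at least $\varepsilon(n-1)$ edges and arcs.
\end{corollary}

One would like a characterization for every $l$. Our third main result shows that Theorem~\ref{two} fails at $l=3$, and that there is no good characterization for unbounded $l$ unless NP $=$ coNP. \emph{Exact Matching} \cite{PY} asks for a perfect matching with a given number of red edges in a graph whose edges are red or blue.

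\begin{theorem}\label{hard}
\begin{itemize}
\item[(i)] Deciding whether a mixed graph has an $(\I,c)$-packing is NP-complete, even if all classes are singletons.
\item[(ii)] For $k=l=3$, bipartite Exact Matching reduces to this problem in polynomial time, and condition \eqref{W} is not sufficient.
\item[(iii)] For every fixed $l$ the problem is in RP, that is, solvable in randomized polynomial time with one-sided error. So is the completion problem of Theorem~\ref{gy} when undirected edges are allowed within $V$.
\end{itemize}
\end{theorem}

Section 2 proves Theorem~\ref{main} and Corollary~\ref{box}, together with a matroidal version and a version for non-spanning arborescences. Section 3 proves Theorem~\ref{two} and Corollary~\ref{extra}. Section 4 proves Theorem~\ref{hard}, and Section 5 contains remarks and open questions.

\section{Arborescence augmentation under polymatroidal constraints}

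\subsection{Covering supermodular functions by bipartite graphs}

Let $G_0=(S,T;E_0)$ be a simple bipartite graph with neighbourhood function $\Gamma$, and let $r$ be the rank function of a matroid on $S$. Let $p\le r(S)$ be an integer-valued set function on $T$ that is \emph{positively intersecting supermodular}: the supermodular inequality holds for intersecting sets with positive values. An \emph{augmentation} is a set $E$ of new edges between $S$ and $T$ such that $G_0+E$ is simple and $r(\Gamma_{G_0+E}(X))\ge p(X)$ for all nonempty $X\subseteq T$.

For $I\subseteq S$ and $Y\subseteq T$, let $\nu(I,Y)$ be the number of nonadjacent pairs in $\ol I\times Y$, and define
\begin{equation}\label{pigen}
q(X,I)=p(X)-r(\ol I\cup\Gamma(X)),\qquad
\pi(I,Y)=\max_\X\sum_{X\in\X}q(X,I)-\nu(I,Y),
\end{equation}
where $\X$ ranges over the subpartitions of $T\setminus Y$. Note that $\pi(\emptyset,\emptyset)=\pi(S,T)=0$. In this notation, the theorem of B\'erczi and Frank is the following.

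\begin{theorem}[{\cite[Theorem 2]{BF2}}]\label{bf}
Let $a$ and $b$ be nonnegative integer vectors on $S$ and $T$ with $\wt a(S)=\wt b(T)$. There is an augmentation with degree vectors $a$ and $b$ if and only if $\wt a(I)-\wt b(Y)\ge\pi(I,Y)$ for all $I\subseteq S$ and $Y\subseteq T$.
\end{theorem}

For $E_0=\emptyset$ and the free matroid, it is shown in \cite{BF1} that the resulting vectors $(a,-b)$ are the integer points of a base polyhedron. The next lemma gives this in general.

\begin{lemma}\label{super}
The function $\pi$ in \eqref{pigen} is supermodular on $S\cup T$.
\end{lemma}

\begin{proof}
Since $r$ is monotone, submodular and subcardinal, $q$ has two properties.
\begin{itemize}
\item[(q1)] If $X\cap X'\ne\emptyset$ and $q(X,J),q(X',J')>0$, then
\[
q(X,J)+q(X',J')\le q(X\cap X',J\cup J')+q(X\cup X',J\cap J').
\]
\item[(q2)] If $J'\subseteq J$ and $v\in X$, then $0\le q(X,J)-q(X,J')\le|(J\setminus J')\setminus\Gamma(v)|$.
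\end{itemize}
Fix $(I,Y)$ and $(I',Y')$, and put $Z=T\setminus Y$ and $Z'=T\setminus Y'$. Call a multiset $\G$ of pairs $(X,J)$, with $\emptyset\ne X\subseteq T$ and $J\subseteq S$, \emph{admissible} if
\[
\sum_{(X,J)\in\G}\chi_X\le\chi_Z+\chi_{Z'}
\quad\text{and}\quad
\sum_{(X,J)\in\G}\chi_{X\times J}\le\chi_{Z\times I}+\chi_{Z'\times I'},
\]
where $\chi$ denotes the characteristic function. Choose an admissible $\G$ whose total value $q(\G)$ is maximum, then with $|\G|$ minimum, and then with $\sum(|X|+|\ol J|)^2$ maximum. All its members have positive value. The optimal subpartitions for $(I,Y)$ and $(I',Y')$, paired with $I$ and $I'$ respectively, form an admissible multiset. Hence
\begin{equation}\label{s1}
\pi(I,Y)+\pi(I',Y')\le q(\G)-\nu(I,Y)-\nu(I',Y').
\end{equation}

Say that two members \emph{meet} if their first coordinates intersect. Replacing two such members by the two pairs on the right of (q1) preserves admissibility and does not decrease $q(\G)$. It increases the sum of squares unless $X\cup\ol J$ and $X'\cup\ol{J'}$ are comparable. Therefore, if we list $\G$ in nondecreasing order of $|X|+|\ol J|$ and $(X,J)$ meets a later member $(X',J')$, then $X\subseteq X'$ and $J\supseteq J'$.

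Call a member \emph{inner} if it meets a later member, and \emph{outer} otherwise. No two outer members meet. No two inner members meet either, because no element of $T$ lies in three members. We distribute the first coordinates between two families $\X_\wedge$ and $\X_\vee$. Each member $(X,J)$ has $J\subseteq I\cup I'$, and is of one of three types.

\smallskip\noindent\textbf{Type 1.} It is inner, or it meets no other member and $X\subseteq Z\cap Z'$. In both cases $X\subseteq Z\cap Z'$, and $q(X,J)\le q(X,I\cup I')$. Put $X$ into $\X_\wedge$.

\smallskip\noindent\textbf{Type 2.} It is outer and meets an inner member $(X_0,J_0)$. Then $X_0\times J$ is covered twice, so $J\subseteq I\cap I'$ and $q(X,J)\le q(X,I\cap I')$. Put $X$ into $\X_\vee$.

\smallskip\noindent\textbf{Type 3.} It meets no other member and $X\not\subseteq Z\cap Z'$. Choose $v\in X$ lying in exactly one of $Z$ and $Z'$. If $v\in Z\setminus Z'=Y'\setminus Y$, then $J\subseteq I$, and (q2) gives
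\[
q(X,J)\le q(X,I\cap I')+|(I\setminus I')\setminus\Gamma(v)|.
\]
The case $v\in Y\setminus Y'$ is symmetric. Put $X$ into $\X_\vee$.

\smallskip
Now $\X_\wedge$ is a subpartition of $T\setminus(Y\cup Y')$, and $\X_\vee$ is a subpartition of $T\setminus(Y\cap Y')$. The elements $v$ chosen in Type 3 are distinct, so
\begin{equation}\label{s2}
q(\G)\le\sum_{X\in\X_\wedge}q(X,I\cup I')+\sum_{X\in\X_\vee}q(X,I\cap I')+\delta,
\end{equation}
where
\[
\delta=\sum_{v\in Y'\setminus Y}|(I\setminus I')\setminus\Gamma(v)|+\sum_{v\in Y\setminus Y'}|(I'\setminus I)\setminus\Gamma(v)|.
\]
Counting each nonadjacent pair separately gives
\[
\nu(I,Y)+\nu(I',Y')=\nu(I\cup I',Y\cup Y')+\nu(I\cap I',Y\cap Y')+\delta .
\]
Together with \eqref{s1} and \eqref{s2}, this proves the lemma.
\end{proof}

Let $\pi$ be any integer-valued supermodular function on $S\cup T$ that vanishes on $\emptyset$ and on $S\cup T$. Write $B(\pi)=\{z:\wt z\ge\pi,\ \wt z(S\cup T)=0\}$. We use three standard facts \cite{Frbook,FT}.
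\begin{itemize}
\item[(P1)] $B(\pi)=Q(\pi,\pi^*)$, where $\pi^*(W)=-\pi(\ol W)$, and $(\pi,\pi^*)$ is paramodular.
\item[(P2)] For paramodular pairs, $Q(f,g)\cap Q(f',g')$ contains an integer point if and only if $f\le g'$ and $f'\le g$.
\item[(P3)] The integer points of $B(\pi_1+\pi_2)$ are the sums of an integer point of $B(\pi_1)$ and an integer point of $B(\pi_2)$.
\end{itemize}

\begin{lemma}\label{inter}
Let $(f_1,g_1)$ and $(f_2,g_2)$ be paramodular pairs on $S$ and $T$. Then $B(\pi)$ contains an integer point $(a,-b)$ with $a\in Q(f_1,g_1)$ and $b\in Q(f_2,g_2)$ if and only if \eqref{cond} holds for all $I\subseteq S$ and $Y\subseteq T$.
\end{lemma}

\begin{proof}
The vectors $(a,-b)$ with $a\in Q(f_1,g_1)$ and $b\in Q(f_2,g_2)$ form the generalized polymatroid of the paramodular pair $f(I\cup Y)=f_1(I)-g_2(Y)$, $g(I\cup Y)=g_1(I)-f_2(Y)$. By (P1) and (P2), the required point exists if and only if $\pi\le g$ and $f\le\pi^*$. These are the two inequalities in \eqref{cond}.
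\end{proof}

\begin{theorem}\label{abstract}
With $\pi$ as in \eqref{pigen}, integer vectors $a,b$ are the degree vectors of an augmentation if and only if $(a,-b)\in B(\pi)$. There is an augmentation with $a\in Q(f_1,g_1)$ and $b\in Q(f_2,g_2)$ if and only if \eqref{cond} holds for all $I$ and $Y$.
\end{theorem}

\begin{proof}
If $(a,-b)\in B(\pi)$, then $a(i)\ge\pi(\{i\},\emptyset)\ge0$ and $b(v)=\wt a(S)-\wt b(T-v)\ge\pi(S,T-v)\ge0$. So the first assertion is Theorem~\ref{bf}. The second follows from Lemmas~\ref{super} and~\ref{inter}.
\end{proof}

\subsection{Proofs of Theorem~\ref{main} and Corollary~\ref{box}}

\begin{proof}[Proof of Theorem~\ref{main}]
We pass to a bipartite graph as in \cite[Section 5]{GY}. Take $S=[k]$, $T=V$, the free matroid, $E_0=\{iv:v\in V(F_i)\}$, and $p(X)=k-\rho(X)$ for $X\ne\emptyset$. Then $q(X,I)=|P_I(X)|-\rho(X)$, and \eqref{pigen} becomes \eqref{pi}.

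Given a completion, let $E$ consist of the pairs $iv$ such that $F_i^*\setminus F_i$ contains a root arc with head $v$. Then $G_0+E$ is simple. If $i\notin\Gamma_{G_0+E}(X)$, then $F_i^*$ enters $X$ by an arc of $A_0$. So $E$ is an augmentation, its degree vectors are $a$ and $b$, and $b\le\mu$.

Conversely, let $E$ be an augmentation with $b\le\mu$. For each $iv\in E$ add a free root arc with head $v$ to $F_i$, using distinct arcs, and delete the remaining free root arcs. By Theorem~\ref{edmonds}, the enlarged arborescences have a completion, and its root vectors relative to the $F_i$ are $a$ and $b$.

Both parts now follow from Lemma~\ref{super} and Theorem~\ref{abstract}, since $b\in Q(f_2,g_2)$ implies $b\le\mu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{box}]
Let $f_1(I)=c(I)$ and $g_1(I)=c'(I)$ if $I$ is a union of classes, and let $f_1(I)=-\infty$ and $g_1(I)=+\infty$ otherwise. This pair is paramodular. Apply Theorem~\ref{main}(ii) with $(f_2,g_2)=(\wt f,\wt g)$.
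\end{proof}

To recover Theorem~\ref{gy}, take $f=0$ and $g=\mu$. For a given $\X$, the first inequality is strongest when $Y=\emptyset$, and the second when $Y=\{v\notin\cup\X:|P_{\ol I}(v)|<\mu(v)\}$. To recover the Cai--Frank theorem, take arcless $F_i$, $\mu=g$, $l=1$ and $c_1=c_1'=k$. The inequalities for $I=[k]$ reduce to its condition
\[
k|\X|-d^-_{A_0}(\X)\le\min\{k-\wt f(V\setminus\cup\X),\ \wt g(\cup\X)\}.
\]
This gives $\wt f(V)\le k\le\wt g(V)$, which implies the inequalities for $I=\emptyset$.

\subsection{Arborescences spanning prescribed sets}

Let $U_1,\ldots,U_k$ be unions of strong components of $D-x$, with $V(F_i)\subseteq U_i+x$. Examples are the reachability sets of Kamiyama, Katoh and Takizawa \cite{KKT} and the convex sets of Fujishige \cite{Fu}. A \emph{$U$-completion} consists of arc-disjoint $x$-arborescences $F_i^*\supseteq F_i$ with $V(F_i^*)=U_i+x$. Bounds on the total number of roots in reachability packings were treated in \cite{HPS}.

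In this subsection, let $P_I(X)=\{i\in I:X\subseteq U_i\setminus V(F_i)\}$. Let $\rho_J(X)$ count the arcs of $A_0$ that enter $X$ and have their tail in $\bigcup_{i\in J}U_i$. Define
\[
\sigma_I(X)=\max_{J\subseteq P_I(X)}\big(|J|-\rho_J(X)\big),\qquad
\pi_U(I,Y)=\max_\X\sum_{X\in\X}\sigma_I(X)-\sum_{v\in Y}|P_{\ol I}(v)|,
\]
where $\X$ ranges over the subpartitions of $V\setminus Y$ each of whose members lies within a strong component.

\begin{theorem}\label{convex}
Theorem~\ref{main} holds for $U$-completions, with $\pi_U$ in place of $\pi$.
\end{theorem}

\begin{proof}
We treat the strong components separately, an idea used by H\"orsch and Szigeti \cite{HSreach}. For a strong component $C$ of $D-x$, put $S_C=\{i:C\subseteq U_i\}$, and define a \emph{local instance} with index set $S_C$ as follows. Keep $C+x$ and the free arcs inside it. For each arc $e=uv\in A_0$ entering $C$, add a vertex $t_e$, a free arc $t_ev$, and $k$ free arcs $vt_e$. The initial arborescence of $i\in S_C$ is a star of new arcs from $x$ to the vertices of $V(F_i)\cap C$ and to those $t_e$ for which the tail of $e$ is in $U_i$.

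A $U$-completion gives a completion of every local instance: keep its new arcs with head in $C$, replace each entering arc $e=uv$ by $t_ev$, and attach each missing $t_e$ by an arc $vt_e$.

Conversely, the $i$th arborescence of a local completion can use $t_ev$ only if the tail of $e$ is in $U_i$, since otherwise $v$ is the parent of $t_e$. Replace $t_ev$ by $e$, and add to $F_i$ the free arcs with head in $C$ chosen for $i$, for every $C\subseteq U_i$. Each vertex of $U_i$ then has exactly one entering arc, whose tail is in $U_i+x$. There is no directed cycle, since it would avoid $V(F_i)$ and lie in a single strong component. So local completions combine to a $U$-completion, and root vectors add up in this correspondence.

Let $\pi_C$ be the function \eqref{pi} of the local instance, restricted to $I\subseteq S_C$ and $Y\subseteq C$. It is supermodular. The function \eqref{pi} does not increase when $Y$ grows, and $b(t_e)=0$ in every local completion. So, by Theorem~\ref{main}(i), the local root vectors are given by the integer points $(a,-b)$ of $B(\pi_C)$ with $b\le\mu$ on $C$. We claim that
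\begin{equation}\label{sum}
\pi_U(I,Y)=\sum_C\pi_C(I\cap S_C,Y\cap C).
\end{equation}

Consider a set $X'$ whose term in the local version of \eqref{pi} is positive. Its in-degree is less than $k$, so it contains the head of $e$ whenever it contains $t_e$. In particular, $X=X'\cap C$ is nonempty. Let $J$ consist of the indices in $I\cap S_C$ whose stars miss $X'$. Then $J\subseteq P_I(X)$, and at least $\rho_J(X)$ free non-root arcs enter $X'$. Hence the term of $X'$ is at most $\sigma_I(X)$.

Conversely, let $\emptyset\ne X\subseteq C$ and $\emptyset\ne J\subseteq P_I(X)$. Add to $X$ all $t_e$ such that $e$ has its head in $X$ and its tail outside $\bigcup_{i\in J}U_i$. The resulting set has a term of at least $|J|-\rho_J(X)$. Both operations preserve disjointness, and \eqref{sum} follows.

Thus $\pi_U$ is supermodular. By (P3), the integer points of $B(\pi_U)$ are the sums of integer points of the $B(\pi_C)$, extended by zeros. Only the summand of $C$ contributes to the coordinates in $C$, so the condition $b\le\mu$ passes to the summands. This proves (i), and Lemma~\ref{inter} gives (ii).
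\end{proof}

\section{Packing mixed branchings in two classes}

\subsection{Proof of Theorem~\ref{two}}

Edmonds described packings of arborescences by matroid intersection, and H\"orsch and Szigeti \cite{HSmixed} adapted this to mixed graphs by taking the two orientations of an edge as parallel elements. We add root arcs for one class only. The number of roots of the other class is then controlled by the size of the common independent set.

Fix $0\le h\le k$. Let $\Omega$ consist of the arcs of $G$, two opposite arcs for each edge of $G$, and $k-h$ parallel root arcs from a new vertex $x$ to each $v\in V$. Define two matroids on $\Omega$.
\begin{itemize}
\item A set is independent in $M_1$ if it contains at most one orientation of each edge, and its underlying graph decomposes into $k$ forests of which $h$ have no edge at $x$. This is a union of $k$ graphic matroids, with some elements replaced by parallel pairs.
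\item A set is independent in $M_2$ if at most $k$ of its arcs enter each vertex.
\end{itemize}
For an integer $\beta$ and a real $\gamma$, call a common independent set $J$ \emph{$(\beta,\gamma)$-good} if $|J|=kn-\beta$ and $J$ has at least $kn-\gamma$ non-root arcs.

\begin{lemma}\label{good}
If a $(\beta,\gamma)$-good set exists, then $G$ has an orientation $D$ such that
\[
d_D^-(\X)\ge\max\{h|\X|-\beta,\ k|\X|-\lfloor\gamma\rfloor\}
\]
for every subpartition $\X$ of $V$.
\end{lemma}

\begin{proof}
Let $B$ be the set of non-root arcs of a good set $J$, and extend $B$ to an orientation $D$. Put $w_1(v)=k-d_J^-(v)$ and $w_2(v)=k-d_B^-(v)$. Both are nonnegative, $\wt w_1(V)=\beta$, and $\wt w_2(V)\le\lfloor\gamma\rfloor$.

Let $\emptyset\ne X\subseteq V$. Exactly $k|X|-\wt w_1(X)$ arcs of $J$ have their head in $X$. At most $h(|X|-1)+(k-h)|X|$ of them lie inside $X+x$, so $d_B^-(X)\ge h-\wt w_1(X)$. Likewise, at most $k(|X|-1)$ arcs of $B$ lie inside $X$, so $d_B^-(X)\ge k-\wt w_2(X)$. Sum each inequality over $X\in\X$.
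\end{proof}

Let $NG$ be obtained by taking $N$ copies of each edge and arc of $G$.

\begin{lemma}\label{round}
Suppose that, for some $N\ge1$, the mixed graph $NG$ has $Nk$ disjoint mixed branchings with at most $N\gamma$ roots in total, and the first $Nh$ of them have exactly $N\beta$ roots in total. Then a $(\beta,\gamma)$-good set exists.
\end{lemma}

\begin{proof}
Orient the branchings, regard each as a subset of $\Omega$, and divide them into $k$ consecutive groups of $N$. Assign the $k-h$ root arcs at each vertex to the last $k-h$ groups, one to each. To every branching in these groups, add the arcs of its group from $x$ to its roots. Let $z$ be $1/N$ times the sum of the characteristic vectors of the resulting $Nk$ sets. Then $z(\Omega)=kn-\beta$, and the non-root arcs have total $z$-value at least $kn-\gamma$.

We have $0\le z\le1$, and the arcs entering any vertex have total value at most $k$. So $z$ lies in the independence polytope of $M_2$.

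Merge the two orientations of each edge, adding their values, to obtain a vector $z'$. Then $z'\le1$. Moreover, $z'$ is the sum of $k$ vectors, one for each group, lying in the polytopes of the $k$ graphic matroids. If $r_1,\ldots,r_k$ are their rank functions, then
\[
z'(Z)\le|Z\setminus W|+\sum_{i=1}^kr_i(W)\qquad\text{whenever }W\subseteq Z.
\]
By the matroid union theorem, the minimum of the right side over $W$ is the rank of $Z$ in the union. Hence $z$ lies in the polytope of $M_1$.

The vector $z$ also lies in the polytope of the truncation of $M_2$ to rank $kn-\beta$. By Edmonds' theorem \cite{Ed70}, the intersection of two matroid polytopes is the convex hull of the common independent sets. So $z$ is a convex combination of common independent sets of size at most $kn-\beta$, and therefore of size exactly $kn-\beta$. One of them has at least $kn-\gamma$ non-root arcs.
\end{proof}

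\begin{proof}[Proof of Theorem~\ref{two}]
Assume $c_1/|I_1|\le c_2/|I_2|$, and put $h=|I_1|$, $\beta=c_1$ and $\gamma=c_1+c_2$. Then
\[
\varphi(t)=\max\{0,\ ht-\beta,\ kt-\gamma\}.
\]
By Lemma~\ref{good} and Theorem~\ref{directed}, a $(\beta,\gamma)$-good set gives an $(\I,c)$-packing. The converse is Lemma~\ref{round} with $N=1$. The existence of a good set is decided in polynomial time by weighted matroid intersection with prescribed cardinality \cite{Sch}. It remains to prove the characterization.

\smallskip\noindent\textbf{($\Rightarrow$) Necessity:} Orient $G$ in agreement with the packing, and add the inequalities of Theorem~\ref{directed} for $\X_1,\ldots,\X_s$.

\smallskip\noindent\textbf{($\Leftarrow$) Sufficiency:} A \emph{fractional orientation} $y$ gives each arc weight $1$, and gives the two directions of each edge nonnegative weights with sum $1$. Let $d_y^-$ be the weighted in-degree. Suppose that no $y$ satisfies $d_y^-(\X)\ge\varphi(|\X|)$ for all $\X$. By Farkas' lemma, there are nonnegative integers $\lambda_\X$ such that
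\[
\sum_\X\lambda_\X\,d_y^-(\X)<\sum_\X\lambda_\X\,\varphi(|\X|)\qquad\text{for every }y.
\]
The sequence containing each $\X$ exactly $\lambda_\X$ times then violates \eqref{W}.

So a solution $y$ exists, and we may take it rational, with common denominator $N$. It defines an orientation of $NG$ in which every $\X$ has in-degree at least $N\varphi(|\X|)$. By Theorem~\ref{directed}, $NG$ has a packing with classes of sizes $N|I_1|,N|I_2|$ and totals $Nc_1,Nc_2$. Lemma~\ref{round} now gives a good set.
\end{proof}

Single subpartitions do not suffice in \eqref{W}, even for $k=2$. Take the arcs $su,vw,wv,vw',w'v$, one edge $uv$, and $(c_1,c_2)=(1,3)$, so that $\varphi(t)=\max\{0,t-1,2t-4\}$. Directing the edge towards $v$ gives a spanning arborescence. Directing it towards $u$ gives the branchings $\{su,wv,vw'\}$ and $\{vu,w'v,vw\}$, each with two roots. Hence $e(\X)\ge\varphi(|\X|)$ for all $\X$. But the unique spanning mixed arborescence leaves only $wv$ and $w'v$, which do not form a branching.

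\subsection{Spanning mixed arborescences and a large mixed branching}

Frank \cite{Fr78} proved that a mixed graph has $m$ disjoint spanning mixed arborescences if and only if $e(\X)\ge m(|\X|-1)$ for all subpartitions $\X$.

\begin{proof}[Proof of Corollary~\ref{extra}]
Choose $N\ge1$ with $N\varepsilon$ integral. By Frank's theorem, $NG$ has $N(k+\varepsilon)$ disjoint spanning mixed arborescences. Add $N(1-\varepsilon)$ branchings without arcs. Apply Lemmas~\ref{round} and~\ref{good} with $k+1$ in place of $k$, with $h=\beta=k$, and with $\gamma=k+\varepsilon+(1-\varepsilon)n$. Put $c_2=\lfloor\varepsilon+(1-\varepsilon)n\rfloor$, so that $1\le c_2\le n$. We obtain an orientation $D$ with
\[
d_D^-(\X)\ge k(|\X|-1)^++(|\X|-c_2)^+\qquad\text{for all }\X.
\]
Theorem~\ref{directed} gives $k$ spanning arborescences and a further branching with $c_2$ roots. That branching has $n-c_2\ge\varepsilon(n-1)$ arcs.
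\end{proof}

\section{Packing mixed branchings in three or more classes}

\subsection{Proof of Theorem~\ref{hard}(i) and (ii)}

Let $k\ge3$. An instance of \emph{Coloured Matching} is a bipartite graph $H$ with sides $S,T$ of size $m$, a colouring of its edges by $2,\ldots,k$, and nonnegative integers $m_2,\ldots,m_k$ with sum $m$. It asks for a perfect matching with exactly $m_j$ edges of each colour $j$. For $k=3$ this is bipartite Exact Matching. When $k$ is part of the input it is NP-hard: for three-dimensional matching, view each triple as an edge coloured by its third coordinate, and put $m_j=1$. We may assume the following.
\begin{itemize}
\item[(N)] $H$ is simple, every vertex of $S$ has degree $1$, $2$ or $3$, and no two vertices of $S$ of degree $3$ have a common neighbour.
\end{itemize}
To see this, \emph{split} a vertex $u\in S$ into $u'$ and $u''$, distribute its edges between them, join both to a new vertex of $T$ by edges of colour $2$, and increase $m_2$ by one. The answer is unchanged. Instances with isolated vertices are trivial, and repeated splitting makes all degrees in $S$ at most $3$. Then, for each edge of the resulting graph, split its end in $S$ so that $u''$ receives only that edge. Now (N) holds.

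\medskip\noindent\textbf{Construction.} For each $v\in T$, take a copy $W_v$ of the following gadget. Start with a rooted tree whose root $o$ has children $y,z_2,\ldots,z_k$, where each $z_j$ has two leaf children $z_j',z_j''$. Put $Z_j=\{z_j,z_j',z_j''\}$. Every vertex other than $o$ sends $k$ arcs to its parent. The number of arcs it receives from its parent is
\[
1\ \text{ for }y,\qquad j-1\ \text{ for }z_j,\qquad j\ \text{ for each of }z_j',z_j''.
\]
Each gadget is strongly connected. The mixed graph $G$ consists of the gadgets, the set $S$, and one further vertex $s$, which sends $3-d_H(u)$ arcs to each $u\in S$. An edge $uv$ of $H$ of colour $j$ becomes an undirected edge from $u$ to the vertex $z_j$ of $W_v$. Thus $G$ has $n=3mk+1$ vertices.

Put $m_0=m_1=0$ and
\[
C_h=h+mh(h-1)-m_h\quad(0\le h\le k),\qquad c_h=C_h-C_{h-1}\quad(h\in[k]).
\]
Since $c_{h+1}-c_h=2m-m_{h+1}+2m_h-m_{h-1}\ge0$, we have $1=c_1\le\cdots\le c_k\le n$. Let $\I$ consist of singletons. Then $\varphi(t)=\max_{0\le h\le k}(ht-C_h)$. By Theorem~\ref{directed}, $G$ has an $(\I,c)$-packing if and only if some orientation satisfies
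\begin{equation}\label{level}
\sum_{X\in\X}\big(h-d^-(X)\big)\le C_h\qquad\text{for all }h\in[k]\text{ and all subpartitions }\X.
\end{equation}

\begin{claim}\label{c1}
If an orientation satisfies \eqref{level}, then the edges directed away from $S$ form a solution of the matching instance.
\end{claim}

\begin{proof}
Among these edges, let $N_j$ have colour $j$ and let $\eta(u)$ leave $u\in S$. Put $N=\sum_jN_j$. Note that $d^-(u)=3-\eta(u)$. Taking $h=1$ and $\X=\{\{s\},W_v\}$ shows that an edge enters every gadget. Hence $N\ge m$.

For $h\ge2$ and $U\subseteq S$, let $\X$ consist of $\{s\}$, the singletons of $U$, and the following sets in each gadget: $\{y\}$, $Z_h$, and $\{z_j'\},\{z_j''\}$ for $2\le j<h$. If the undirected edges are ignored, each gadget contributes
\[
(h-1)+1+2\sum_{j=2}^{h-1}(h-j)=(h-1)^2+1
\]
to the left side of \eqref{level}. The edges entering these gadget sets are exactly the $N_h$ edges of colour $h$ directed away from $S$. So \eqref{level} gives
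\[
N_h\ge m_h+\sum_{u\in U}\big(h-3+\eta(u)\big)-m(h-2).
\]
For $h\ge3$, the choice $U=S$ gives $N_h\ge m_h+N-m$. For $h=2$, the choice $U=U_0=\{u:\eta(u)\ge1\}$ gives $N_2\ge m_2+N-|U_0|$. Adding these inequalities yields
\[
|U_0|-m\ge(k-2)(N-m)\ge0.
\]
As $k\ge3$, we get $U_0=S$ and $N=m$. So exactly one of the edges leaves each $u\in S$, and exactly one enters each gadget. Finally $N_h\ge m_h$ for all $h\ge2$, and equality holds because both sides sum to $m$.
\end{proof}

\begin{claim}\label{c2}
Let $M$ be a solution of the matching instance. Direct the edges of $M$ away from $S$ and all other edges towards $S$. This orientation satisfies \eqref{level}.
\end{claim}

\begin{proof}
Each $u\in S$ has in-degree $2$. If $d_H(u)\le2$, then $u$ and the gadget matched to $u$ are reachable from $s$. If $d_H(u)=3$, then $u$ receives an arc from a gadget which, by (N), is matched to a vertex of degree at most $2$. So every vertex is reachable from $s$, and \eqref{level} holds for $h=1$.

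Fix $h\ge2$. Define $w(s)=h$ and $w(u)=h-2$ for $u\in S$. In each gadget, put $w(y)=h-1$ and $w(z_j')=w(z_j'')=(h-j)^+$, and put $w(z_h)=1$ unless the edge of $M$ entering that gadget has colour $h$. All other values are $0$. Then $w\ge0$ and $\wt w(V)=C_h$. So it suffices to prove that $d^-(X)+\wt w(X)\ge h$ for every nonempty $X$.

We may assume that $s\notin X$ and $d^-(X)<k$. Then $X$ contains all descendants of each of its gadget vertices. If $X$ meets $W_v$, let the \emph{share} of $W_v$ be $\wt w(X\cap W_v)$ plus the number of arcs inside $W_v$ that enter $X$. If $o\in X$, then $W_v\subseteq X$ and the share is at least $w(y)=h-1$. If $o\notin X$, one of the following holds.
\begin{itemize}
\item $y\in X$, and the share is at least $1+(h-1)$.
\item A child of some $z_j\notin X$ is in $X$, and the share is at least $j+(h-j)^+$.
\item Some $Z_j\subseteq X$, and the share is at least $j-1+2(h-j)^++w(z_j)$.
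\end{itemize}
In all cases the share is at least $h-1$. If it equals $h-1$, then $X$ contains the head of the edge of $M$ entering $W_v$.

If $X$ meets two gadgets, their shares sum to at least $2(h-1)\ge h$. If $X$ meets no gadget, then any $u\in X$ contributes $2+(h-2)$. It remains to consider the case that $X$ meets only $W_v$ and the share is $h-1$. Then either the edge of $M$ entering $W_v$ enters $X$, or its tail $u$ is in $X$. In the latter case the two arcs entering $u$ enter $X$, since $H$ is simple.
\end{proof}

The construction is polynomial and the packing problem is in NP. So Claims~\ref{c1} and~\ref{c2} prove (i) and the first assertion of (ii).

For the second assertion, let $H$ be a $4$-cycle whose two perfect matchings have colours $2$ and $3$, and let $m_2=m_3=1$. Then $G$ has $19$ vertices and $(c_1,c_2,c_3)=(1,4,9)$. By Claim~\ref{c1} there is no packing. By Claim~\ref{c2}, the two perfect matchings give orientations $D'$ and $D''$ satisfying \eqref{level} for $(m_2,m_3)=(2,0)$ and $(0,2)$ respectively. Since $C_h$ is an affine function of $m_h$, averaging gives
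\[
\tfrac12\big(d^-_{D'}(\X)+d^-_{D''}(\X)\big)\ge\varphi(|\X|)\qquad\text{for all }\X.
\]
Summing over $\X_1,\ldots,\X_s$ shows that \eqref{W} holds.\hfill$\square$

\subsection{Proof of Theorem~\ref{hard}(iii)}

It suffices to treat the completion problem, since the packing problem is the case of arcless $F_i$ and $\mu\equiv k$. So let $G$ be a mixed graph on $V+x$ in which $x$ is incident only with root arcs. Let $L$ be the set of its edges and arcs outside the $F_i$. The \emph{possible heads} of an edge are its two ends, and an arc has only its own head. Let $\Omega$ contain, for each $e\in L$, an element $e^0$, elements $(e,i)$ for $i\in[k]$, and elements $(e,v)$ for the possible heads $v$ of $e$. Define two matroids on $\Omega$.
\begin{itemize}
\item $M_1$ is the direct sum of the following: for each $i$, the graphic matroid of $G/V(F_i)$ on the elements $(e,i)$; and for each $e$, the uniform matroid of rank one on $e^0$ and the elements $(e,v)$.
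\item $M_2$ is the direct sum of the following: for each $e$, the uniform matroid of rank one on $e^0$ and the elements $(e,i)$; and for each $v$, the uniform matroid of rank $|P(v)|$ on the elements $(e,v)$.
\end{itemize}
If $G$ is disconnected, or some $v$ is a possible head fewer than $|P(v)|$ times, there is no completion. Otherwise both matroids have rank $|L|+\sum_v|P(v)|$. A common base amounts to disjoint sets $T_i\subseteq L$, with $T_i$ a spanning tree of $G/V(F_i)$, together with an orientation of $\bigcup_iT_i$ in which each $v$ has in-degree $|P(v)|$. Every completion gives such a base.

\begin{claim}
For every common base, there is a completion in which the root arcs of $F_i^*\setminus F_i$ are those of $T_i$, for each $i$.
\end{claim}

\begin{proof}
Add the root arcs of $T_i$ to $F_i$. As $T_i$ is a tree in $G/V(F_i)$, the result $F_i'$ is an $x$-arborescence. Define $P'$ from the $F_i'$ as $P$ was defined from the $F_i$. Let $B$ be the rest of $\bigcup_iT_i$, oriented according to the base. Then $d_B^-(v)=|P'(v)|$ for $v\in V$, so $\sum_i|X\setminus V(F_i')|$ arcs of $B$ have their head in a given nonempty $X\subseteq V$.

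The set $T_i\setminus F_i'$ is a tree in $G/V(F_i')$. So it has at most $|X\setminus V(F_i')|$ elements inside $X$, and at most one fewer if $i\in P'(X)$. Hence $d_B^-(X)\ge|P'(X)|$. By Theorem~\ref{edmonds}, the $F_i'$ can be completed using $B$ alone.
\end{proof}

We finish with the determinant method for exact matroid problems \cite{CGM}. Represent $M_1$ and $M_2$ by integer matrices $A_1$ and $A_2$ of full row rank, built from incidence and Vandermonde matrices. Let $\Delta$ be the diagonal matrix indexed by $\Omega$ whose entry at $\omega$ is a variable $\xi_\omega$, multiplied by a further variable $\tau_\alpha$ when $\omega=(e,i)$ with $e$ a root arc and $i\in I_\alpha$.

By the Cauchy--Binet formula, $\det(A_1\Delta A_2^{\mathsf T})$ has one nonzero term for each common base, and these terms have distinct monomials in the $\xi_\omega$. So the coefficient of $\tau_1^{t_1}\cdots\tau_l^{t_l}$ is a nonzero polynomial exactly when some completion has $\wt a(I_\alpha)=t_\alpha$ for all $\alpha$.

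Substitute independent uniform values from $[2|\Omega|]$ for the $\xi_\omega$. By the Schwartz--Zippel lemma, a given nonzero coefficient stays nonzero with probability at least $1/2$. The degree in each $\tau_\alpha$ is at most $k|V|$, so for fixed $l$ all coefficients can be computed by interpolation in polynomial time. Accept if a nonzero coefficient has $c_\alpha\le t_\alpha\le c_\alpha'$ for all $\alpha$.\hfill$\square$

\section{Remarks}

Theorem~\ref{main} is algorithmic. The maximum in \eqref{pi} is a truncation of an intersecting supermodular function and can be evaluated in polynomial time \cite{FT}. Given oracles for the two paramodular pairs, polymatroid intersection therefore decides \eqref{cond} and finds a feasible pair $(a,b)$ of minimum linear cost.

One laminar family on $[k]$ cannot be replaced by two partitions, as the problem then becomes NP-complete. Take an instance of three-dimensional matching whose triples are indexed by $[k]$. Let $V$ consist of a vertex $s$ and the third coordinates. Let $F_i$ be a star from $x$ to all of $V$ except the third coordinate of triple $i$. A vertex $v\ne s$ lying in $\delta_v\ge1$ triples receives one free root arc and $\delta_v-1$ free arcs from $s$. The vectors $a$ of completions are then precisely the choices of one triple through each such $v$. Requiring $\wt a(I)=1$ for the classes $I$ defined by the first coordinate, and for those defined by the second, asks for a three-dimensional matching.

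Two questions remain open. First, we do not have a deterministic polynomial algorithm for mixed graphs with a fixed number $l\ge3$ of classes. By Theorem~\ref{hard}(ii), such an algorithm would solve bipartite Exact Matching. A deterministic algorithm for that problem is claimed in a recent preprint of Du \cite{Du}, which we have not used. Second, Gao's conjecture \cite{Gao} assumes $e(\X)>(k+\frac{d-1}{d})(|\X|-1)$ whenever $|\X|\ge2$. Under this assumption, Corollary~\ref{extra} gives the conjectured extra branching with more than $\frac{d-1}{d}(n-1)$ edges and arcs. The conjecture also asks that this branching be a spanning arborescence or have a component with at least $d$ edges and arcs, and we have not proved that part.

\end{document}
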